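\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sets of Uniform Convergence]{On Sets of Uniform Convergence and\\ Large Subsystems of Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sequence of $n$ distinct integers has a subsequence of length $\exp(c(\log n/\log\log n)^{1/3})$ on which the Fourier partial sum operators have norm at most $1+\ep$ in the uniform norm. It follows that every set of power density, such as the primes or the $k$-th powers, contains a set of uniform convergence of quasi-polynomial growth, $\lam_j\leq \exp(C(\log j)^3\log\log j)$. The classical examples of sets of uniform convergence grow exponentially in a power of $j$. We also obtain longer subsequences with slowly growing Lebesgue constants, and an analogue for the Walsh system.
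\end{abstract}

\maketitle

\section{Introduction}

Let $\Lam=\{\lam_1<\lam_2<\cdots\}$ be a set of positive integers, and let $C_\Lam$ be the space of continuous functions on $\T=\R/\Z$ whose Fourier coefficients vanish outside $\Lam$. With $e(t)=e^{2\pi i t}$, the partial sums of $f\in C_\Lam$ are
\[ S_Nf(t)=\sum_{\lam\in\Lam,\ \lam\leq N}\hat f(\lam)e(\lam t). \]
For which $\Lam$ does $S_Nf$ converge uniformly for every $f\in C_\Lam$? Such a set is called a \emph{set of uniform convergence}, or UC-set. By the theorems of Fej\'er and Banach--Steinhaus, $\Lam$ is a UC-set exactly when
\[ U(\Lam)=\sup\{\|S_Nf\|_\infty : N\geq 1,\ f\in C_\Lam,\ \|f\|_\infty\leq 1\} \]
is finite.

A Hadamard lacunary set is a UC-set, since the series then converges absolutely. The set of all positive integers is not, by the example of du Bois-Reymond. The problem of how dense a UC-set can be goes back to Ul'yanov \cite{Ul}, and the work on it has followed two lines.

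The first is the construction of examples. Fig\`a-Talamanca \cite{Fig} found a UC-set on which the convergence need not be absolute, and further examples were made from sums of boundedly many terms of a lacunary sequence \cite{Ped}, \cite{Tra}. Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LQR} obtained random UC-sets that are large in several qualitative senses. As far as we are aware, every published example has at most a fixed power of $\log N$ elements up to $N$. Equivalently, it satisfies $\lam_j\geq \exp(j^c)$ for some $c>0$ and all large $j$.

The second is the exclusion of natural candidates. Arkhipov and Oskolkov \cite{AO} used Vinogradov's method to bound the sums $\sum_{0<|m|\leq M}e(P(m))/m$ uniformly over real polynomials $P$ of a given degree, and deduced that the values of an integer polynomial never form a UC-set. Fournier and Pigno \cite{FP} found obstructions coming from additive structure. Kashin and Tzafriri \cite{KT} showed that a lack of structure is no help either: if the elements of $\{1,\ldots,n\}$ are selected independently with probability $K/n$, then with high probability the resulting set has $U\gg\log(2+K/\log n)$. Independent selection therefore fails as soon as $K$ is much larger than $\log n$.

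These results leave a wide gap between the growth rates $\exp(j^c)$ and $j^C$. We address the following form of the density problem.

\begin{question}\label{Q}
(i) Is there a UC-set of quasi-polynomial growth, that is, with $\lam_j\leq\exp((\log j)^{C})$ for some $C$ and all large $j$?
\newline
(ii) Can such a set be found inside a prescribed sequence, such as the squares or the primes?
\end{question}

We answer both parts affirmatively, with any $C>3$. In part (ii) nothing is needed of the prescribed sequence except polynomial growth. We do not decide whether a UC-set can itself have polynomial growth, and we do not claim that the exponent $3$ is optimal.

The operator $S_N$ has as its Fourier multiplier the characteristic function of an initial segment of $\Lam$. For a lacunary set this multiplier is harmless, because a large gap separates the segment from the rest of $\Lam$ and the cut-off may be smoothed across the gap. A set of quasi-polynomial growth has very few such gaps. We will arrange instead that each initial segment is separated from the rest by a gap \emph{modulo one}, after a dilation that depends on the segment. A dyadic decomposition of the multiplier shows that for a set of $K$ elements, all $K$ dilations can be taken to be integer combinations of only $O((\log K)^3)$ real numbers. A mean value estimate then finds a suitable set inside any sufficiently long sequence.

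\subsection{Summary of results}
For a finite sequence of distinct characters, in any order, $U$ will denote the largest norm of a projection onto an initial segment, in the uniform norm. Theorems \ref{thm_select}--\ref{thm_walsh} are stated in full after the arguments that establish them. For large $n$ and $N$ they give the following:
\begin{itemize}
\item[(1)] any sequence of $n$ distinct integers has a subsequence with $U\leq 1+\ep$ and at least $\exp(c_\ep(\log n/\log\log n)^{1/3})$ terms;
\item[(2)] any set of positive integers of power density contains a UC-set with at least $\exp(c(\log N/\log\log N)^{1/3})$ elements up to $N$;
\item[(3)] for $1/3<a<1$, any sequence of $n$ distinct integers has a subsequence with $U\ll(\log n)^{(3a-1)/2}\log\log n$ and at least $\exp((\log n)^a)$ terms;
\item[(4)] any sequence of $n$ distinct Walsh functions has a subsequence with $U\leq 5$ and at least $\exp(c(\log n)^{1/5})$ terms.
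\end{itemize}
The bounds in (1), (3) and (4) depend neither on the size of the given frequencies nor on their order. For comparison, the familiar way to find a subsequence with bounded $U$ in an arbitrary sequence is to extract a Sidon set, and this yields only about $\log n$ terms in general.

\subsection{Outline of the paper}
Section \ref{sec_prelim} contains a criterion for bounding a multiplier and the mean value estimate. In Section \ref{sec_dyadic} we carry out the dyadic decomposition and prove the selection theorem for finite sequences. Section \ref{sec_infinite} passes to infinite sets and answers Question \ref{Q}. Section \ref{sec_variants} treats longer subsequences and the Walsh system.

\section{Preliminaries}\label{sec_prelim}

We write $\|\xi\|$ for the distance from $\xi\in\T$ to $0$. If $\Lam$ is a set of integers and $m$ is a function on $\Lam$, let $\|m\|_\Lam$ be the least constant $C$ such that
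\[ \Big\|\sum_{\lam\in\Lam}m(\lam)c_\lam e(\lam t)\Big\|_\infty\leq C\,\Big\|\sum_{\lam\in\Lam}c_\lam e(\lam t)\Big\|_\infty \]
for all finitely supported $(c_\lam)$. This norm is subadditive and submultiplicative. When $\Lam$ is ordered, $U(\Lam)$ is the supremum of $\|\one_\Sigma\|_\Lam$ over the initial segments $\Sigma$ of $\Lam$.

Our first lemma is the classical bound for the de la Vall\'ee Poussin kernel, applied after a dilation.

\begin{lemma}\label{lem_gap}
Let $\Sigma\subset\Lam\subset\Z$. Suppose that there are $\al,\be\in\T$ and $0<a<b\leq 1/2$ such that
\[ \|\lam\al+\be\|\leq a\quad(\lam\in\Sigma),\qquad \|\lam\al+\be\|\geq b\quad(\lam\in\Lam\setminus\Sigma). \]
Then
\[ \|\one_\Sigma\|_\Lam\leq\Big(\frac{b+a}{b-a}\Big)^{1/2}. \]
\end{lemma}

To prove this, let $I$ and $J$ be the arcs centred at $0$ of lengths $b+a$ and $b-a$, and put $V=(b-a)^{-1}\one_I*\one_J$. Then $V(\xi)=1$ for $\|\xi\|\leq a$ and $V(\xi)=0$ for $\|\xi\|\geq b$, so that $\one_\Sigma(\lam)=V(\lam\al+\be)$ on $\Lam$. By the Cauchy--Schwarz inequality and Parseval's identity,
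\[ \sum_{l\in\Z}|\hat V(l)|\leq\frac{\|\one_I\|_2\|\one_J\|_2}{b-a}=\Big(\frac{b+a}{b-a}\Big)^{1/2}. \]
If $f(t)=\sum_{\lam\in\Lam}c_\lam e(\lam t)$, then expanding $V$ in its Fourier series gives
\[ \sum_{\lam\in\Sigma}c_\lam e(\lam t)=\sum_{l\in\Z}\hat V(l)e(l\be)f(t+l\al), \]
and the lemma follows.

The second lemma allows us to prescribe approximately the values of $d$ dilations along a subsequence. It is a standard second moment argument, of the kind applied to dilates of finite sets by Alon and Peres \cite{AP}.

\begin{lemma}\label{lem_mean}
Let $B_0,\ldots,B_{K-1}$ be measurable subsets of $\T^d$, each of measure at least $v>0$. Then every sequence of $n\geq 2K^2/v$ distinct integers has a subsequence $\lam_0,\ldots,\lam_{K-1}$ for which there exist $\theta,\phi\in\T^d$ with
\[ \lam_x\theta+\phi\in B_x\qquad(0\leq x<K). \]
\end{lemma}

Cut the sequence into $K$ consecutive blocks $E_0,\ldots,E_{K-1}$, each with at least $\lfloor n/K\rfloor>K/v$ terms. Choose $(\theta,\phi)$ uniformly at random in $\T^{2d}$. If $\lam\neq\lam'$, the map
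\[ (\theta,\phi)\mapsto(\lam\theta+\phi,\ \lam'\theta+\phi) \]
is a surjective endomorphism of $\T^{2d}$, and so it preserves Haar measure. The points $\lam\theta+\phi$ are therefore uniformly distributed and pairwise independent. Hence the number of $\lam\in E_x$ with $\lam\theta+\phi\in B_x$ has mean $M_x=|E_x||B_x|>K$ and variance at most $M_x$. By Chebyshev's inequality this number is zero with probability at most $1/M_x<1/K$. Thus for some $(\theta,\phi)$ it is non-zero for every $x$, and we take one such $\lam_x$ from each block.

\section{Selection of subsequences via a dyadic decomposition}\label{sec_dyadic}

To combine the two lemmas we need sets $B_x\subset\T^d$ and integer vectors $v_y$ such that $\|v_y\cdot\xi\|$ is small on $B_x$ when $x\leq y$, and larger by a fixed factor when $x>y$. It is easy to do this with one coordinate for each $y$. But then $d=K$, the sets $B_x$ have measure exponentially small in $K$, and Lemma \ref{lem_mean} gives only $K\approx\log n$. Our task is to reduce the dimension.

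\subsection{The dyadic decomposition}
We begin with a purely combinatorial statement.

\begin{prop}\label{prop_vectors}
Let $h,w$ be positive integers, $K=2^h$ and $d=11hw^2$. There exist vectors $u_x,v_y\in\{0,1\}^d$, for $0\leq x,y<K$, and a partition of the $d$ coordinates into $w$ groups, such that
\newline
(i) each $v_y$ has at most $hw$ non-zero entries;
\newline
(ii) if $x>y$, the supports of $u_x$ and $v_y$ meet in every group, so that $u_x\cdot v_y\geq w$;
\newline
(iii) if $x\leq y$, then $u_x\cdot v_y\leq h-1$.
\end{prop}

When $w$ is a constant multiple of $h$, this is a one-sided version, with zero-one vectors, of the known fact that the $K\times K$ triangular matrix has approximate rank $O((\log K)^3)$; see Alon, Lee, Shraibman and Vempala \cite{ALSV}. The device used in the proof, that of comparing two integers through random labels of their binary prefixes, comes from communication complexity; see for example Alman and Williams \cite{AW}.

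Write $x=\sum_{i=0}^{h-1}x^{(i)}2^i$ in binary. For $0\leq i<h$, let $I_i(x)$ be the dyadic interval of $2^i$ integers that contains $x$. If $y^{(i)}=0$, let $J_i(y)=I_i(y)+2^i$ be the next dyadic interval of the same length. Considering the highest binary digit in which $x$ and $y$ differ, we see that
\begin{equation}\label{dyadic}
x>y\quad\Longleftrightarrow\quad I_i(x)=J_i(y)\ \text{ for some $i$ with } y^{(i)}=0.
\end{equation}

For each $1\leq s\leq w$ and each dyadic interval $I$, choose a label $\kappa_s(I)$ from $\{1,\ldots,11w\}$, independently and uniformly at random. Index the $d$ coordinates by the triples
\[ (s,i,\kappa),\qquad 1\leq s\leq w,\quad 0\leq i<h,\quad 1\leq \kappa\leq 11w, \]
and group them according to the value of $s$. Let $u_x$ and $v_y$ be the characteristic vectors of the sets
\begin{gather*}
\{(s,i,\kappa_s(I_i(x))) : 1\leq s\leq w,\ 0\leq i<h\},\\
\{(s,i,\kappa_s(J_i(y))) : 1\leq s\leq w,\ 0\leq i<h,\ y^{(i)}=0\},
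\end{gather*}
respectively. For every choice of labels, (i) is clear and (ii) follows from (\ref{dyadic}).

Now fix $x\leq y$. The product $u_x\cdot v_y$ counts the pairs $(s,i)$ with $y^{(i)}=0$ for which
\[ \kappa_s(I_i(x))=\kappa_s(J_i(y)). \]
By (\ref{dyadic}) the two intervals here are distinct, so each of these events has probability $1/(11w)$. There are at most $hw$ events. They are independent, because different pairs $(s,i)$ involve different random labels. Consequently the probability that $u_x\cdot v_y\geq h$ is at most
\[ \binom{hw}{h}(11w)^{-h}\leq\Big(\frac{e}{11}\Big)^h<4^{-h}. \]
Since there are at most $4^h$ pairs $(x,y)$, some choice of labels satisfies (iii) for all of them. This proves the proposition.

\subsection{Passage to the torus}\label{sec_torus}
Fix an integer $R\geq 2$, and apply Proposition \ref{prop_vectors} with $w=Rh+1$. Set $Q=4hw$. For $0\leq x<K$ let
\[ B_x=\Big\{\xi\in\T^d : \Big\|\xi_l-\frac{u_{x,l}}{Q}\Big\|\leq\frac{1}{hwQ}\ \text{ for } 1\leq l\leq d\Big\}, \]
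where $u_{x,l}$ is the $l$-th entry of $u_x$. Each of these boxes has measure $v=(2h^2w^2)^{-d}$. Since $d=11h(Rh+1)^2$, we have
\begin{equation}\label{volume}
\log(1/v)\ll_R h^3\log(2h).
\end{equation}

If $\xi\in B_x$, then property (i) gives
\[ \Big\|v_y\cdot\xi-\frac{u_x\cdot v_y}{Q}\Big\|\leq\frac1Q,\qquad 0\leq\frac{u_x\cdot v_y}{Q}\leq\frac14. \]
Properties (ii) and (iii) therefore show that for all $\xi\in B_x$,
\begin{equation}\label{separation}
\|v_y\cdot\xi\|\leq \frac{h}{Q}\quad\text{if } x\leq y,\qquad\quad \|v_y\cdot\xi\|\geq \frac{Rh}{Q}\quad\text{if } x>y.
\end{equation}
Note also that $Rh/Q\leq 1/4$.

\subsection{The selection theorem}
Suppose that we are given a sequence of $n$ distinct integers. By (\ref{volume}) there is a constant $C_R$ such that the hypothesis $n\geq 2K^2/v$ of Lemma \ref{lem_mean} holds whenever
\begin{equation}\label{n_cond}
\log n\geq C_Rh^3\log(2h).
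\end{equation}
In that case we obtain a subsequence $\Lam=(\lam_0,\ldots,\lam_{K-1})$ and points $\theta,\phi\in\T^d$ with $\lam_x\theta+\phi\in B_x$ for all $x$.

For each $y$, put $\al=v_y\cdot\theta$ and $\be=v_y\cdot\phi$. These are well defined elements of $\T$, since $v_y$ has integer entries, and
\[ \lam_x\al+\be=v_y\cdot(\lam_x\theta+\phi). \]
By (\ref{separation}), Lemma \ref{lem_gap} applies to the initial segment $\{\lam_0,\ldots,\lam_y\}$ with $a=h/Q$ and $b=Rh/Q$. Hence
\[ U(\Lam)\leq\Big(\frac{R+1}{R-1}\Big)^{1/2}\leq 1+\frac{1}{R-1}. \]

Given $\ep>0$, we choose $R\geq 1+1/\ep$ and
\[ h=\Big\lfloor\Big(\frac{\log n}{C_R\log\log n}\Big)^{1/3}\Big\rfloor. \]
For large $n$ we have $h\geq 1$ and $\log(2h)\leq\log\log n$, so (\ref{n_cond}) is satisfied. As $\Lam$ has $2^h$ terms, we have arrived at our main result.

\begin{thm}\label{thm_select}
For every $\ep>0$ there are constants $c_\ep>0$ and $n_\ep$ with the following property. Every sequence of $n\geq n_\ep$ distinct integers, in any order, has a subsequence $\Lam$ such that
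\[ |\Lam|\geq\exp\Big(c_\ep\Big(\frac{\log n}{\log\log n}\Big)^{1/3}\Big)\qquad\text{and}\qquad U(\Lam)\leq 1+\ep. \]
\end{thm}

\section{Infinite sets of uniform convergence}\label{sec_infinite}

Let $E$ be a set of positive integers of \emph{power density}, by which we mean that for some $0<\del\leq 1$,
\begin{equation}\label{power}
|E\cap[1,N]|\geq N^\del\qquad\text{for all large } N.
\end{equation}
We will apply Theorem \ref{thm_select} in a sequence of widely separated intervals and join the resulting sets.

Let $A=\lceil 4/\del\rceil$, let $N_1$ be a large integer, and put $N_{r+1}=N_r^A$. By (\ref{power}), the interval $(N_r^2,N_{r+1}]$ contains at least $N_r^4-N_r^2\geq N_r$ elements of $E$. We take $N_r$ of them, in increasing order, and apply Theorem \ref{thm_select} with $\ep=1/10$. This gives a set $\Lam_r\subset E\cap(N_r^2,N_{r+1}]$ with
\begin{equation}\label{blocks}
U(\Lam_r)\leq\frac{11}{10},\qquad \log|\Lam_r|\gg\Big(\frac{\log N_r}{\log\log N_r}\Big)^{1/3}.
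\end{equation}
Let $\Lam=\bigcup_{r\geq 1}\Lam_r$.

To bound $U(\Lam)$ it is enough, by Fej\'er's theorem, to consider a trigonometric polynomial $f\in C_\Lam$. Fix $r$, and let $M\geq N_r^2$ be larger than the degree of $f$. The set $\Lam$ has no element in $(N_r,N_r^2]$. We may therefore apply Lemma \ref{lem_gap} to $\Lam\cap[1,M]$, with
\[ \al=\frac{1}{2M},\qquad \be=0,\qquad a=\frac{N_r}{2M},\qquad b=\frac{N_r^2}{2M}. \]
As $N_1$ is large, this yields
\[ \|S_{N_r}f\|_\infty\leq\Big(\frac{N_r+1}{N_r-1}\Big)^{1/2}\|f\|_\infty\leq\frac{11}{10}\|f\|_\infty \]
for every $r$. If $N_r\leq N<N_{r+1}$, then
\begin{equation}\label{glue}
S_Nf=S_{N_r}f+S_N\big(S_{N_{r+1}}f-S_{N_r}f\big),
\end{equation}
and the function in parentheses has its spectrum in $\Lam_r$. By (\ref{blocks}),
\[ \|S_Nf\|_\infty\leq\Big(\frac{11}{10}+\frac{11}{10}\cdot\frac{22}{10}\Big)\|f\|_\infty\leq 4\|f\|_\infty. \]
For $N<N_1$ we have $S_Nf=0$. Thus $U(\Lam)\leq 4$.

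It remains to count the elements of $\Lam$. If $N_{r+1}\leq N<N_{r+2}$, then $\Lam\cap[1,N]$ contains $\Lam_r$, and $A^{-2}\log N\leq\log N_r\leq \log N$. So (\ref{blocks}) gives
\[ \log|\Lam\cap[1,N]|\gg_\del\Big(\frac{\log N}{\log\log N}\Big)^{1/3}. \]
Taking $N$ to be the $j$-th element $\lam_j$ of $\Lam$, we find that $\log\lam_j/\log\log\lam_j\ll_\del(\log j)^3$, and hence $\log\lam_j\ll_\del(\log j)^3\log\log j$ for large $j$. This establishes:

\begin{thm}\label{thm_infinite}
Let $E$ be a set of positive integers satisfying (\ref{power}). Then $E$ contains a set of uniform convergence $\Lam=\{\lam_1<\lam_2<\cdots\}$ with $U(\Lam)\leq 4$ such that, for all large $N$ and $j$,
\newline
(i) $|\Lam\cap[1,N]|\geq\exp\big(c(\log N/\log\log N)^{1/3}\big)$,
\newline
(ii) $\lam_j\leq\exp\big(C(\log j)^3\log\log j\big)$,
\newline
where $c,C>0$ depend only on $\del$.
\end{thm}

This answers both parts of Question \ref{Q}. For instance, the $k$-th powers do not form a UC-set \cite{AO}, but there is a sequence $n_j\leq\exp((\log j)^{3+o(1)})$ for which $\{n_j^k\}$ is one, and the $n_j$ may be taken to be primes.

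\section{Further selection theorems}\label{sec_variants}

We give two more applications of Proposition \ref{prop_vectors}. The first allows $U$ to grow in exchange for a longer subsequence. The second concerns a group in which small dilations are not available.

\subsection{Longer subsequences}
Let $r,h$ be positive integers, and let $B_0,\ldots,B_{2^h-1}\subset\T^d$ be the boxes of Section \ref{sec_torus} with $R=3$, each of measure $v$. We now write an integer $0\leq x<2^{rh}$ in base $2^h$, with digits $x_1,\ldots,x_r$, the most significant first. Each digit will have its own copy of $\T^d$, and one additional coordinate will detect whether two integers begin with the same digits.

Put $D=2^{h+2}$, and for $0\leq k\leq r$ define
\[ t_k(x)=\sum_{j=1}^kx_jD^{-j},\qquad T_k(x)=\big[t_k(x),\ t_k(x)+\tfrac14D^{-k}\big]. \]
Since $(x_k+\frac14)D^{-k}\leq 2^hD^{-k}=\frac14D^{-(k-1)}$, these intervals are nested:
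\[ T_r(x)\subset\cdots\subset T_1(x)\subset T_0(x)=[0,\tfrac14]. \]
Let $\xi\in T_r(x)$ and $1\leq k\leq r$. If $x$ and $y$ have the same first $k$ digits, then
\begin{equation}\label{same}
\|\xi-t_k(y)\|\leq\tfrac14D^{-k}.
\end{equation}
If they do not, then $|t_k(x)-t_k(y)|\geq D^{-k}$. Since $\xi$ and $t_k(y)$ both lie in $[0,\frac14]$, it follows in this case that
\begin{equation}\label{different}
\|\xi-t_k(y)\|\geq\tfrac34D^{-k}.
\end{equation}

We apply Lemma \ref{lem_mean} with $K=2^{rh}$ to the sets
\[ T_r(x)\times B_{x_1}\times\cdots\times B_{x_r}\subset\T^{1+rd}. \]
Each has measure $\frac14D^{-r}v^r$. By (\ref{volume}), the lemma applies as soon as $\log n\geq Crh^3\log(2h)$ for a suitable absolute constant $C$. Let $\Lam=(\lam_x)$ be the resulting subsequence, and regard functions of $x$ as multipliers on $\Lam$.

Fix $y$, and let $P_k(x)$ be $1$ if $x$ and $y$ have the same first $k$ digits and $0$ otherwise; in particular $P_0=1$. Lemma \ref{lem_gap}, applied to the first coordinate using (\ref{same}) and (\ref{different}), gives $\|P_k\|_\Lam\leq\sqrt2$. Applied to the $k$-th copy of $\T^d$ using (\ref{separation}), it gives $\|\one_{x_k\leq z}\|_\Lam\leq\sqrt2$ for $0\leq z<2^h$. This is trivially true for $z=-1$ as well. Finally,
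\[ \one_{x\leq y}=\sum_{k=1}^{r-1}P_{k-1}(x)\one_{x_k\leq y_k-1}+P_{r-1}(x)\one_{x_r\leq y_r}, \]
and each of the $r$ terms has norm at most $2$. We conclude:

\begin{thm}\label{thm_long}
There is an absolute constant $C$ with the following property. If $r,h$ are positive integers and
\[ \log n\geq Crh^3\log(2h), \]
then every sequence of $n$ distinct integers has a subsequence $\Lam$ with $|\Lam|=2^{rh}$ and $U(\Lam)\leq 2r$.
\end{thm}

For fixed $1/3<a<1$ and large $n$, the choice
\[ h=\Big\lfloor\frac{(\log n)^{(1-a)/2}}{\log\log n}\Big\rfloor,\qquad r=\Big\lceil\frac{2(\log n)^a}{h}\Big\rceil \]
gives statement (3) of the introduction.

\subsection{The Walsh system}
The Walsh functions are the characters of the compact group $G=\{\pm1\}^\N$. For a sequence $\Lam$ of distinct Walsh functions we define $\|m\|_\Lam$ and $U(\Lam)$ as before, using the uniform norm on $G$. These characters take only the values $\pm1$, so Lemma \ref{lem_gap} must be replaced. We use instead the following fact, whose proof is the argument by which Nisan and Szegedy \cite{NS} bounded the approximate degree of the OR function from below.

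\begin{lemma}\label{lem_measure}
Let $h\geq1$ and $w=15h^2$. There is a real measure $\rho$ on $[0,1]$, of total variation at most $4$, such that
\[ \int z^j\,d\rho(z)=0\quad(0\leq j<h),\qquad\int z^w\,d\rho(z)=1. \]
\end{lemma}

By the Hahn--Banach and Riesz representation theorems, it suffices to show that no real polynomial $P$ of degree less than $h$ satisfies $|z^w-P(z)|\leq1/4$ on $[0,1]$. Such a polynomial would have
\[ P(1)-P(1-2/w)\geq\tfrac34-\big(e^{-2}+\tfrac14\big)>\tfrac13, \]
so that $P'>w/6=\frac52h^2$ at some point of $[0,1]$. On the other hand $|P|\leq 5/4$ on $[0,1]$, and Markov's inequality
\[ \max_{[0,1]}|P'|\leq2(\deg P)^2\max_{[0,1]}|P| \]
gives $|P'|\leq\frac52h^2$. This contradiction proves the lemma.

Now apply Proposition \ref{prop_vectors} with $w=15h^2$, so that $K=2^h$ and $d=2475h^5$. Suppose that we are given a sequence of $n\geq2K^22^d$ distinct Walsh functions. Choose points $t_1,\ldots,t_d\in G$ and signs $\sigma_1,\ldots,\sigma_d$ independently and uniformly at random. If $\ga\neq\ga'$, then $\ga\ga'$ is a non-trivial character, and so the pair $(\sigma_l\ga(t_l),\sigma_l\ga'(t_l))$ is uniformly distributed on $\{\pm1\}^2$. The vectors $(\sigma_l\ga(t_l))_{l\leq d}$ are thus uniformly distributed on $\{\pm1\}^d$ and pairwise independent. The proof of Lemma \ref{lem_mean}, with $v=2^{-d}$, gives a choice of the $t_l$ and $\sigma_l$ and a subsequence $\Lam=(\ga_0,\ldots,\ga_{K-1})$ such that
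\[ \sigma_l\ga_x(t_l)=(-1)^{u_{x,l}}\qquad(0\leq x<K,\ 1\leq l\leq d). \]

The operator $f(t)\mapsto\frac12(f(t)+\sigma_lf(t\,t_l))$ is a contraction, and its multiplier on $\Lam$ is $1-u_{x,l}$. Fix $y$. For $1\leq s\leq w$, let $g_s(x)$ be the product of $1-u_{x,l}$ over the coordinates $l$ in the $s$-th group that lie in the support of $v_y$. Then $\|g_s\|_\Lam\leq1$. Moreover $g_s(x)=0$ if the supports of $u_x$ and $v_y$ meet in the $s$-th group, and $g_s(x)=1$ otherwise.

Let $Z(x)$ be the number of groups in which these supports meet. For $0\leq z\leq1$ the multiplier
\[ z^{Z(x)}=\prod_{s=1}^w\big(z+(1-z)g_s(x)\big) \]
has norm at most $1$. By Proposition \ref{prop_vectors}, $Z(x)=w$ if $x>y$, while $Z(x)<h$ if $x\leq y$. Lemma \ref{lem_measure} therefore gives the exact identity
\[ \one_{x\leq y}=1-\int z^{Z(x)}\,d\rho(z), \]
and the right hand side has norm at most $5$. Taking $h$ to be a small multiple of $(\log n)^{1/5}$, we obtain:

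\begin{thm}\label{thm_walsh}
There is an absolute constant $c>0$ such that, for all large $n$, every sequence of $n$ distinct Walsh functions has a subsequence $\Lam$ with
\[ |\Lam|\geq\exp\big(c(\log n)^{1/5}\big)\qquad\text{and}\qquad U(\Lam)\leq5. \]
\end{thm}

In Paley's ordering, the projection onto the first $2^r$ Walsh functions is a conditional expectation, and hence a contraction. We may thus apply Theorem \ref{thm_walsh} in each sufficiently long dyadic block and join the results as in (\ref{glue}). This produces an infinite set of Walsh functions with $U\leq11$ that contains at least $\exp(c'(\log N)^{1/5})$ of the first $N$, for all large $N$.

In all four theorems, the length of the subsequence is governed by the dimension $d=11hw^2$ in Proposition \ref{prop_vectors}. On the circle, Lemma \ref{lem_gap} can distinguish $h$ coincidences from $w$ coincidences once $w$ is a constant multiple of $h$, and this gives the exponent $1/3$. For the Walsh system our argument needs $w$ of order $h^2$, and this gives the exponent $1/5$. We have not determined the best possible exponent in either setting.

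\end{document}
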